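\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Ree}{\mathbb{R}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\ut}{\widetilde{u}_2}
\newcommand{\lcsd}{\mathcal{V}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Large Complex Structure Condition\\ for Elliptic K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran found an inequality on the periods of an elliptic
K3 surface with section which cuts out a neighborhood of a Type II boundary
divisor where arithmetic equivalence reduces to parabolic equivalence. We give a
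short proof of their theorem, based on the Cauchy--Schwarz inequality for the
Hodge norm. The argument also lowers their constant $2/\sqrt{3}$ to $1$, and we
show that the resulting bound is optimal.
\end{abstract}

\section{Introduction}

\noindent Let $L$ be the even unimodular lattice of signature $(2,18)$, let
$\Gamma$ be its isometry group, and let
$$
\Omega \ = \ \{ \ [\omega]\in\mathbb{P}(L\otimes\Cee) \ \vert \
\pr{\omega}{\omega}=0, \ \pr{\omega}{\bar\omega}>0 \ \}.
$$
Elliptic K3 surfaces with section are classified, through their periods, by the
points of $\Gamma\backslash\Omega$ (see \cite{dolgachev,cd}). This space admits a
{\bf Type II partial compactification} \cite{ash,friedman,cm}, with one boundary
divisor for each of the two $\Gamma$-orbits of primitive isotropic rank-two
sublattices $V\subset L$. The divisor is first attached to
${\rm P}\backslash\Omega$, where ${\rm P}$ is the stabilizer of $V$. To transfer it
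to $\Gamma\backslash\Omega$, one needs a neighborhood of the divisor on which the
two quotients agree.

The reduction theory of Ash, Mumford, Rapoport and Tai \cite{ash} guarantees that
such a neighborhood exists. Clingher and Doran \cite{cd} exhibited one. They
associate to $[\omega]$ and $V$ a point $\tau$ of the upper half-plane $\mathbb{H}$
and a number $\ut>0$. Writing $\rho(\tau)$ for the largest imaginary part on the
${\rm SL}(2,\Zee)$-orbit of $\tau$, their main result reads:

\begin{theorem}[Clingher--Doran]
\label{introth}
The inequality $\ut>\max(\rho(\tau),2/\sqrt{3})$ defines a ${\rm P}$-invariant open
subset of $\Omega$. This subset gives a punctured disc around the cusp in each
fiber over the boundary, and an element of $\Gamma$ which carries one of its
points to another lies in ${\rm P}$.
\end{theorem}

\noindent The corresponding surfaces are said to have {\bf large complex
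structure}. The name comes from the duality between F-theory and the heterotic
string in eight dimensions \cite{vafa,cm}, under which they are matched with
two-tori of large volume.

The proof in \cite{cd}, which is the only one we know of, has four stages. It
introduces Narain coordinates on the period domain, computes the action of
generators of the parabolic group, derives a lower bound for periods by a long
calculation in these coordinates, and ends with a case analysis. Our aim is to
replace all of this by one observation. Measured in the Hodge norm, a fundamental
parallelogram of $V$ has area $1/\ut$ and height $\sqrt{\tau_2/\ut}$, where
$\tau_2={\rm Im}\,\tau$. The inequality of Theorem \ref{introth} makes both numbers
less than $1$. Suppose that this happens for two sublattices $V$ and $V'$. The
bound on areas makes the integral pairing between them degenerate, and the bound
on heights then makes it zero. This forces $V=V'$. The argument works with $1$ in
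place of $2/\sqrt{3}$, and it does not require $V$ and $V'$ to lie in the same
orbit.

The invariants $\tau$ and $\ut$, and the plan of showing that an isometry
preserves $V$ by estimating periods, are due to \cite{cd}. The Hodge norm is the
classical majorant of Hermite and Siegel. Describing neighborhoods of cusps by
covolumes of sublattices is the idea behind the reduction theory of Stuhler
\cite{stuhler} and Grayson \cite{grayson}; see \cite{casselman} for an exposition
and \cite{coulangeon} for the role of isotropic sublattices. Our two estimates are
a rank-two instance of a basic principle of that theory: a Euclidean lattice with
positive slopes has no non-zero contraction to one with negative slopes. What we
add is the recognition that the condition of \cite{cd} is of this kind, the direct
proof that results, and the optimal constant. No result of \cite{cd} or of
reduction theory is used in the proof.

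Sections \ref{prelim} and \ref{rev} set up the Hodge norm and the fibration over
the boundary. The theorem is stated precisely in section \ref{largecond} and
proved in section \ref{proofsec}. Section \ref{conseq} derives its consequences
for the two boundary divisors and for singular fibers, and shows that the bound
cannot be lowered.

\section{Preliminaries}
\label{prelim}

\noindent For an elliptic K3 surface with section, $L$ is identified with the
orthogonal complement of the fiber and section classes in the second cohomology,
and $\omega$ is the class of a holomorphic two-form. We call $\pr{\omega}{x}$ the
{\bf period} of $x\in L\otimes\Ree$. A sublattice or subspace is {\bf isotropic} if
the pairing vanishes identically on it.

\begin{lem}
\label{hodge}
Let $[\omega]\in\Omega$, with $\omega$ scaled so that
$\pr{\omega}{\bar\omega}=4$. Then
$$ \Vert x\Vert^2 \ = \ \vert\pr{\omega}{x}\vert^2-\pr{x}{x} $$
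defines a Euclidean norm on $L\otimes\Ree$, the {\bf Hodge norm}, and
\begin{equation}
\label{cs}
\vert\pr{x}{y}\vert \ \leq \ \Vert x\Vert\cdot\Vert y\Vert .
\end{equation}
In particular, $x\mapsto\pr{\omega}{x}$ embeds every real isotropic subspace
isometrically in $\Cee$.
\end{lem}

\begin{proof}
Write $\omega=\sqrt{2}\,(e_1+ie_2)$ with $e_1,e_2$ real. The conditions on
$\omega$ say that $e_1,e_2$ are orthonormal. Complete them to an orthogonal basis
with $\pr{e_j}{e_j}=-1$ for $j\geq3$. For $x=\sum\xi_je_j$ and $y=\sum\eta_je_j$ we
have $\vert\pr{\omega}{x}\vert^2=2(\xi_1^2+\xi_2^2)$, so that
$$
\Vert x\Vert^2=\sum_j\xi_j^2, \qquad
\pr{x}{y}=\xi_1\eta_1+\xi_2\eta_2-\sum_{j\geq3}\xi_j\eta_j .
$$
Thus (\ref{cs}) is the Cauchy--Schwarz inequality.
\end{proof}

\noindent The domain $\Omega$ has two components, which complex conjugation
exchanges. Fix one of them, $\Omega^+$, and let $\Gamma^+\subset\Gamma$ be its
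stabilizer. From now on $V$ and $V'$ denote primitive isotropic rank-two
sublattices of $L$. By Lemma \ref{hodge}, the periods of a basis $\{y_1,y_2\}$ of
$V$ are linearly independent over $\Ree$, so the number
\begin{equation}
\label{deftau}
\tau \ = \ \tau_1+i\tau_2 \ = \ \frac{\pr{\omega}{y_1}}{\pr{\omega}{y_2}}
\end{equation}
is never real. Hence $\tau_2$ is positive on one component of $\Omega$ and negative
on the other. The basis is {\bf oriented} if $\tau_2>0$ on $\Omega^+$. A change of
oriented basis acts on $\tau$ through ${\rm SL}(2,\Zee)$. Every primitive vector of
$V$ is the second member $y_2$ of some oriented basis.

\section{The Fibration over the Type II Boundary}
\label{rev}

\noindent We recall from \cite{cm,cd} the objects that enter the statement. Let
${\rm P}^+$ be the stabilizer of $V$ in $\Gamma^+$. Given an oriented basis of $V$,
put
$$ {\rm N}(x) \ = \ \pr{x}{y_2}\,y_1-\pr{x}{y_1}\,y_2 . $$
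This endomorphism is skew for the pairing, has square zero, and does not depend
on the oriented basis. Let ${\rm U}({\rm N})_{\Cee}$ and ${\rm U}({\rm N})_{\Zee}$ be
the groups of isometries $\exp(t{\rm N})={\rm id}+t{\rm N}$ with $t\in\Cee$ and
$t\in\Zee$, respectively. Set $\Omega^+(V)={\rm U}({\rm N})_{\Cee}\cdot\Omega^+$, an
open subset of the quadric $\pr{\omega}{\omega}=0$. The projection
\begin{equation}
\label{bundle}
{\rm U}({\rm N})_{\Zee}\backslash\Omega^+(V) \ \rightarrow \
{\rm U}({\rm N})_{\Cee}\backslash\Omega^+(V)
\end{equation}
is a principal $\Cee^*$-bundle. Each fiber consists of the classes of the points
$[\exp(t{\rm N})\omega]$ for some $[\omega]\in\Omega^+$, and has coordinate
$q=e^{2\pi it}$. Its {\bf cusp} is the missing point $q=0$. Filling in the cusps and
dividing by ${\rm P}^+$ produces the boundary divisor associated to $V$.

\section{The Large Complex Structure Condition}
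\label{largecond}

\noindent For $[\omega]\in\Omega^+$ and an oriented basis of $V$, define
\begin{equation}
\label{defu}
\ut \ = \ \frac{\pr{\omega}{\bar\omega}}{4\,\vert\pr{\omega}{y_2}\vert^2\,\tau_2},
\qquad\quad
\rho(\tau) \ = \ \sup_{m\in{\rm SL}(2,\Zee)}{\rm Im}(m\cdot\tau).
\end{equation}
The product $\vert\pr{\omega}{y_2}\vert^2\tau_2$ is the covolume of the lattice
$\pr{\omega}{V}\subset\Cee$. Therefore $\ut$, like $\rho(\tau)$, depends only on
$[\omega]$ and $V$.

\begin{dfn}
For a constant $\kappa\geq1$, the {\bf large complex structure region} of $V$ is
$$
\lcsd^+_\kappa(V) \ = \ \{ \ [\omega]\in\Omega^+ \ \vert \
\ut>\max(\rho(\tau),\kappa) \ \}.
$$
\end{dfn}

\begin{theorem}
\label{mainth}
For every $\kappa\geq1$, the set $\lcsd^+=\lcsd^+_\kappa(V)$ is open in $\Omega^+$
and has the following properties.
\begin{itemize}
\item[(a)] It is ${\rm P}^+$-invariant.
\item[(b)] The quotient ${\rm U}({\rm N})_{\Zee}\backslash\lcsd^+$ is open in the
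total space of $(\ref{bundle})$, and meets each fiber in a punctured open disc
centered at the cusp.
\item[(c)] If $\gamma\in\Gamma^+$ carries a point of $\lcsd^+$ to a point of
$\lcsd^+$, then $\gamma\in{\rm P}^+$.
\end{itemize}
\end{theorem}

\noindent The case $\kappa=2/\sqrt{3}$ is Theorem 4.3 of \cite{cd}. (Our numbering
of \cite{cd} follows the arXiv version.)

\begin{rem}
\label{normal}
{\rm Let us compare normalizations. Since $L$ is unimodular and $V$ is primitive,
there are $x_1,x_2\in L$ with $\pr{x_i}{y_j}=\delta_{ij}$. Since $L$ is even, adding
vectors of $V$ to them achieves $\pr{x_i}{x_j}=0$. The four vectors then span an
orthogonal summand of $L$, with some complement $\Lambda$. A period line in
$\Omega^+$ is spanned by a vector
\begin{equation}
\label{tube}
\omega \ = \ \tau x_1+x_2+uy_1-\left(\tau u+\tfrac12\pr{z}{z}\right)y_2+z,
\qquad u\in\Cee, \ \ z\in\Lambda\otimes\Cee .
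\end{equation}
With the subscript $2$ denoting imaginary parts of $u$ and $z$, one has
$\pr{\omega}{\bar\omega}=4\tau_2u_2+2\pr{z_2}{z_2}$. So (\ref{defu}) gives
$\ut=u_2+\pr{z_2}{z_2}/(2\tau_2)$. This is the imaginary part of the second Narain
coordinate, which is the quantity for which the theorem is proved in section 5 of
\cite{cd}. The formula printed in section 4 of \cite{cd} lacks the factor $4$ of
(\ref{defu}). That is a misprint: without the factor, Proposition \ref{sharp} with
$\tau=i$ would contradict (c).}
\end{rem}

\section{Proof of Theorem \ref{mainth}}
\label{proofsec}

\subsection{Proof of (a) and (b)}

\noindent For $\gamma\in\Gamma^+$, the periods of $\gamma y_1,\gamma y_2$ with respect
to $\gamma\omega$ equal those of $y_1,y_2$ with respect to $\omega$. Hence
\begin{equation}
\label{equiv}
\gamma\left(\lcsd^+_\kappa(V)\right) \ = \ \lcsd^+_\kappa(\gamma V),
\end{equation}
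and (a) follows.

The number $\rho(\tau)$ is the supremum of $\tau_2/\vert c\tau+d\vert^2$ over coprime
pairs $(c,d)$. Only the pairs with $\vert c\tau+d\vert\leq1$ matter, and there are
finitely many of these as $\tau$ ranges over a compact set. So the supremum is
attained and $\rho$ is continuous. It follows that $\lcsd^+$ is open, and so is its
image in the total space of (\ref{bundle}).

Now take $[\omega]\in\Omega^+$, with invariants $\tau$ and $\ut$, and scale $\omega$
so that $\pr{\omega}{y_2}=1$. The vectors
$$ \omega_t \ = \ \exp(t{\rm N})\,\omega \ = \ \omega+t\,(y_1-\tau y_2) $$
all have the same periods on $V$, and distinct values of $t$ give distinct lines.
Since $\pr{y_1-\tau y_2}{\bar\omega}=-2i\tau_2$, we get
$$ \pr{\omega_t}{\overline{\omega_t}} \ = \ 4\tau_2\,(\ut+{\rm Im}\,t). $$
Therefore $[\omega_t]\in\lcsd^+$ exactly when
$\ut+{\rm Im}\,t>\max(\rho(\tau),\kappa)$. In the coordinate $q=e^{2\pi it}$, this
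half-plane becomes a punctured disc centered at $q=0$. This proves (b).

\subsection{Proof of (c)}

\begin{prop}
\label{unique}
If $\lcsd^+_1(V)$ and $\lcsd^+_1(V')$ have a point in common, then $V=V'$.
\end{prop}

\begin{proof}
Let $[\omega]$ be a common point, scaled so that $\pr{\omega}{\bar\omega}=4$. For an
oriented basis $\{y_1,y_2\}$ of $V$, put $w=y_1-\tau_1y_2\in V\otimes\Ree$. Then
$\pr{\omega}{w}=i\tau_2\pr{\omega}{y_2}$, so Lemma \ref{hodge} gives
$\Vert w\Vert=\tau_2\Vert y_2\Vert$. By (\ref{defu}),
$\tau_2\Vert y_2\Vert^2=1/\ut$. Thus, for \emph{every} oriented basis,
\begin{equation}
\label{small}
\Vert w\Vert\cdot\Vert y_2\Vert \ = \ \frac{1}{\ut} \ < \ 1,
\qquad\quad
\Vert w\Vert^2 \ = \ \frac{\tau_2}{\ut} \ \leq \ \frac{\rho(\tau)}{\ut} \ < \ 1 .
\end{equation}
The same holds for every oriented basis $\{y_1',y_2'\}$ of $V'$ and its vector
$w'$. Consider the $2\times2$ integer matrix $B=(\pr{y_i}{y_j'})$.

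A linear form on $V'$ with integer values vanishes on some primitive vector, so
we may choose the bases with $\pr{y_2}{y_2'}=0$. Then, by (\ref{cs}) and the first
half of (\ref{small}),
$$
\vert\det B\vert \ = \ \vert\pr{y_1}{y_2'}\pr{y_2}{y_1'}\vert
\ = \ \vert\pr{w}{y_2'}\pr{y_2}{w'}\vert
\ \leq \ \Vert w\Vert\,\Vert y_2\Vert\,\Vert w'\Vert\,\Vert y_2'\Vert \ < \ 1 .
$$
So $\det B=0$, and the pairing between $V$ and $V'$ has a kernel on each side. We
may therefore choose new oriented bases with $y_2$ orthogonal to $V'$ and $y_2'$
orthogonal to $V$. By (\ref{cs}) and the second half of (\ref{small}), the one
remaining entry of $B$ satisfies
$$
\vert\pr{y_1}{y_1'}\vert \ = \ \vert\pr{w}{w'}\vert
\ \leq \ \Vert w\Vert\,\Vert w'\Vert \ < \ 1 .
$$
So $B=0$, and $V+V'$ is isotropic. By Lemma \ref{hodge} it has rank at most two.
As $V$ and $V'$ are primitive, they are equal.
\end{proof}

\noindent If $\gamma$ is as in (c), then (\ref{equiv}) shows that
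$\lcsd^+_\kappa(\gamma V)$ meets $\lcsd^+_\kappa(V)$. Since $\kappa\geq1$,
Proposition \ref{unique} gives $\gamma V=V$, that is, $\gamma\in{\rm P}^+$. The proof
of Theorem \ref{mainth} is complete. \qed

\begin{rem}
{\rm The choice of $\Omega^+$ played no role. For the union of the regions defined
in the two components, (\ref{equiv}) holds for all $\gamma\in\Gamma$, and Proposition
\ref{unique} holds in each component. This gives the formulation of Theorem
\ref{introth}. Note also that the proof used only the integrality of $L$ and the
fact that its signature has the form $(2,n)$.}
\end{rem}

\section{Consequences and Optimality of the Condition}
\label{conseq}

\noindent Proposition \ref{unique} applies to sublattices in different orbits.
Together with (\ref{equiv}), it gives:

\begin{cor}
For $\kappa\geq1$, the large complex structure regions of the two Type II boundary
divisors have disjoint images in $\Gamma^+\backslash\Omega^+$.
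\end{cor}

\noindent The {\bf roots} of $[\omega]$ are the vectors $r\in L$ with $\pr{r}{r}=-2$
and $\pr{\omega}{r}=0$. They span the lattice which records the ADE types of the
singular fibers of the elliptic fibration. Theorem 6.4 of \cite{cd}, on the
constancy of this lattice, now follows directly from (c).

\begin{cor}
Every root of a point of $\lcsd^+_1(V)$ is orthogonal to $V$. Two points of
$\lcsd^+_1(V)$ on the same ${\rm U}({\rm N})_{\Cee}$-orbit have the same roots.
\end{cor}

\begin{proof}
Let $r$ be a root of $[\omega]\in\lcsd^+_1(V)$. The reflection
$x\mapsto x+\pr{x}{r}r$ fixes $\omega$, so it lies in $\Gamma^+$ and, by (c),
preserves $V$. For $y\in V$, the vector $\pr{y}{r}r$ thus lies in $V$ and is
isotropic, whence $\pr{y}{r}=0$. Since ${\rm N}\omega\in V\otimes\Cee$, we get
$\pr{\exp(t{\rm N})\omega}{r}=0$ for all $t$. The second assertion follows by
symmetry.
\end{proof}

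\noindent Finally, we show that $\lcsd^+_1(V)$ is the largest region of the form
$\ut>f(\tau)$ with property (c). The two isometries below are the familiar
T-dualities $\tau\leftrightarrow u$ and $u\mapsto-1/u$ of a two-torus \cite{gpr}.

\begin{prop}
\label{sharp}
For every $\tau\in\mathbb{H}$, there is a point of $\Omega^+$ with invariants $\tau$
and $\ut=\max(\rho(\tau),1)$ which is fixed by an element of
$\Gamma^+\setminus{\rm P}^+$.
\end{prop}

\begin{proof}
After a change of oriented basis, we may assume that $\tau_2=\rho(\tau)$. For
$u\in\mathbb{H}$, let $\omega(\tau,u)$ be the vector (\ref{tube}) with $z=0$. It
defines a point of $\Omega^+$ with invariants $\tau$ and $\ut=u_2$. Consider the
isometries of $L$ which are the identity on $\Lambda$ and send
$(x_1,x_2,y_1,y_2)$ to
$$ (y_1,\,x_2,\,x_1,\,y_2) \qquad {\rm and} \qquad (y_2,\,-y_1,\,x_2,\,-x_1). $$
Neither preserves $V$. They send $\omega(\tau,u)$ to $\omega(u,\tau)$ and to
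$u\cdot\omega(\tau,-1/u)$, respectively, so both lie in $\Gamma^+$. The first fixes
$[\omega(\tau,\tau)]$, where $\ut=\rho(\tau)$. The second fixes $[\omega(\tau,i)]$,
where $\ut=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ash} A. Ash, D. Mumford, M. Rapoport and Y. Tai,
{\it Smooth Compactification of Locally Symmetric Varieties},
Math. Sci. Press, Brookline, 1975.

\bibitem{casselman} B. Casselman,
Stability of lattices and the partition of arithmetic quotients,
{\it Asian J. Math.} {\bf 8} (2004), 607--637.

\bibitem{cd} A. Clingher and C. F. Doran,
On K3 surfaces with large complex structure,
{\it Adv. Math.} {\bf 215} (2007), 504--539; arXiv:math/0508249.

\bibitem{cm} A. Clingher and J. W. Morgan,
Mathematics underlying the F-theory/heterotic string duality in eight dimensions,
{\it Comm. Math. Phys.} {\bf 254} (2005), 513--563.

\bibitem{coulangeon} R. Coulangeon,
On slopes of isodual lattices,
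{\it Publ. Math. Besan\c{c}on} (2023), 29--48.

\bibitem{dolgachev} I. Dolgachev,
Mirror symmetry for lattice polarized K3 surfaces,
{\it J. Math. Sci.} {\bf 81} (1996), 2599--2630.

\bibitem{friedman} R. Friedman,
A new proof of the global Torelli theorem for K3 surfaces,
{\it Ann. of Math.} {\bf 120} (1984), 237--269.

\bibitem{gpr} A. Giveon, M. Porrati and E. Rabinovici,
Target space duality in string theory,
{\it Phys. Rep.} {\bf 244} (1994), 77--202.

\bibitem{grayson} D. R. Grayson,
Reduction theory using semistability,
{\it Comment. Math. Helv.} {\bf 59} (1984), 600--634.

\bibitem{stuhler} U. Stuhler,
Eine Bemerkung zur Reduktionstheorie quadratischer Formen,
{\it Arch. Math.} {\bf 27} (1976), 604--610.

\bibitem{vafa} C. Vafa,
Evidence for F-theory,
{\it Nuclear Phys. B} {\bf 469} (1996), 403--418.

\end{thebibliography}

\end{document}
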